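\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\G}{\Gamma}
\newcommand{\J}{\mathcal J}

\title[Sharp Jacobi bounds and the Laguerre norm]
{Sharp Bounds for Weighted Jacobi Functions\\
and the Exact Discrete Laguerre Dispersive Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(M_n\) be the maximum modulus of the normalized weighted Jacobi
function \(g_n^{(\alpha,\beta)}\).  The Koornwinder--Kostenko--Teschl
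conjecture, recently proved by Li, bounds \(M_n\) by a quantity
\(T_n\) that increases to one.  For \(\alpha,\beta>0\) and an explicit
decreasing sequence \(\Theta_n\), we show that \(M_n\Theta_n^{-1/3}\)
decreases to the maximum of the Bessel function \(J_\gamma\), where
\(\gamma=\min\{\alpha,\beta\}\).  The resulting upper and lower bounds
have optimal constants for every pair of parameters and differ by a
factor less than \(3/2\).  In particular,
\[
M_n\asymp\bigl((1+\gamma)T_n\bigr)^{-1/3}
\]
uniformly in \(n,\alpha,\beta\).  The maximum lies in the extreme lobe
belonging to the smaller parameter.

A pointwise bound by functions of degree zero proves Li's lowest-row
dominance conjecture and gives
\(\|\e^{-\ii tH_\alpha}\|_{\ell^1\to\ell^\infty}\) exactly for the
discrete Laguerre operator with \(\alpha>0\).  We also find the
supremum of the Laguerre functions and show that the best constant in
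the Haagerup--Schlichtkrull inequality is one.
\end{abstract}

\maketitle

\section{Introduction}

Uniform bounds for Jacobi polynomials control both the matrix
coefficients of \(\mathrm{SU}(2)\) and the dispersive decay of the
discrete Laguerre operator \cite{HS,KKT}.  For \(n\in\N_0\),
\(\alpha,\beta\ge0\), and \(-1\le x\le1\), the relevant function is
\[
g_n^{(\alpha,\beta)}(x)=
\left[\frac{\G(n+1)\G(n+\alpha+\beta+1)}
{\G(n+\alpha+1)\G(n+\beta+1)}\right]^{1/2}
\Bigl(\frac{1-x}{2}\Bigr)^{\alpha/2}
\Bigl(\frac{1+x}{2}\Bigr)^{\beta/2}
P_n^{(\alpha,\beta)}(x).
\]
Write \(M_n=\max_x|g_n^{(\alpha,\beta)}(x)|\).  For integer
parameters, Haagerup and Schlichtkrull \cite{HS} proved
\begin{equation}\label{eq:KKT}
M_n\le T_n:=
\left[\frac{(n+1)(n+\alpha+\beta+1)}
{(n+\alpha+1)(n+\beta+1)}\right]^{1/4}.
\end{equation}
Koornwinder, Kostenko, and Teschl conjectured \eqref{eq:KKT} for all
real \(\alpha,\beta\ge0\) \cite[Conjecture~6.1]{KKT}, and Li proved
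it \cite[Theorem~1.1]{Li}.

If \(\alpha\beta=0\), then \(M_n=T_n=1\).  For positive parameters
\eqref{eq:KKT} leaves the size of \(M_n\) open, since \(T_n\) increases
to one.  Li's second bound \cite[Theorem~1.2]{Li} is uniform in
\(n\ge1\), but it tends to \(\sqrt2/\e\) as the parameters grow.  The
Bernstein-type estimates of Haagerup and Schlichtkrull, Krasikov
\cite{Krasikov}, and Bai and Li \cite{BaiLi} carry the additional
weight \((1-x^2)^{1/4}\) and do not bound \(M_n\) directly.  In the
case \(\alpha=\beta\in\N\), upper and lower bounds were given by
Loh\"ofer \cite{Lohofer}.

For \(\alpha,\beta>0\), put
\[
\gamma=\min\{\alpha,\beta\},\qquad
\Theta_n=\frac{(\alpha+\beta)T_n^{-1}+|\alpha-\beta|T_n}
{2\max\{\alpha,\beta\}},\qquad
\J_\gamma=\max_{z\ge0}|J_\gamma(z)|.
\]
The sequence \(\Theta_n\) decreases strictly to one.  The maximum in
degree zero is elementary:
\[
M_0=\left[\frac{\G(\alpha+\beta+1)}{\G(\alpha+1)\G(\beta+1)}\,
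\frac{\alpha^\alpha\beta^\beta}{(\alpha+\beta)^{\alpha+\beta}}
\right]^{1/2}.
\]

\begin{theorem}\label{thm:main}
For all \(\alpha,\beta>0\), the sequence \(M_n\Theta_n^{-1/3}\) is
strictly decreasing and converges to \(\J_\gamma\).  Hence, for every
\(n\in\N_0\),
\begin{equation}\label{eq:main}
\J_\gamma\,\Theta_n^{1/3}<M_n\le
M_0\Bigl(\frac{\Theta_n}{\Theta_0}\Bigr)^{1/3}.
\end{equation}
\end{theorem}

The upper bound is attained at \(n=0\) and the lower bound is
approached as \(n\to\infty\).  Thus neither constant can be improved
for any pair \((\alpha,\beta)\).  The degree-zero case of
\eqref{eq:KKT} is a gamma-function inequality \cite[Lemma~7.1]{Li},
and with it Theorem~\ref{thm:main} gives
\[
\dots<M_2<M_1<M_0\le T_0<T_1<T_2<\cdots.
\]
So \(M_0\) is the best bound independent of the degree.  The best bound
independent of \(n\ge1\) is \(M_1\), which is found by solving a
quadratic equation.

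\begin{corollary}[Size of the maximum]\label{cor:size}
Let \(n\in\N_0\) and \(\alpha,\beta>0\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has \(M_n<(2\pi)^{-1/4}(2\Theta_n/\gamma)^{1/3}\), and
\((2\pi)^{-1/4}\) is the best absolute constant.
\item The upper bound in \eqref{eq:main} is less than \(3/2\) times
the lower bound.
\item One has \(\frac25<\bigl((1+\gamma)T_n\bigr)^{1/3}M_n<\frac43\).
\end{enumerate}
\end{corollary}

Part~(i) is a Jacobi analogue of Landau's bound
\(\J_\gamma<0.675\,\gamma^{-1/3}\) \cite{Landau}.

Li showed that \(M_n\) is attained on one of the two extreme lobes and
asked which one \cite[Section~13]{Li}.  The next result answers this.

\begin{theorem}[The dominant lobe]\label{thm:lobe}
If \(n\ge1\) and \(0<\alpha<\beta\), then \(|g_n^{(\alpha,\beta)}|\)
attains its maximum only on the nodal interval adjacent to \(x=1\).
\end{theorem}

\paragraph{The dispersive norm.}
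Degree zero is also extremal at each fixed point, provided the second
parameter may vary.

\begin{theorem}[Pointwise envelope]\label{thm:envelope}
For \(n\in\N_0\), \(\alpha>0\), \(\beta\ge0\), and \(-1\le x\le1\),
\begin{equation}\label{eq:envelope}
|g_n^{(\alpha,\beta)}(x)|
\le\max_{k\in\N_0\cup\{\beta\}}g_0^{(\alpha,k)}(x).
\end{equation}
\end{theorem}

Let \(H_\alpha\) be the Jacobi operator on \(\ell^2(\N_0)\) with
diagonal entries \(2n+1+\alpha\) and off-diagonal entries
\(\sqrt{(n+1)(n+1+\alpha)}\).  For \(-1<\alpha\le0\), the
\(\ell^1\to\ell^\infty\) norm of \(\e^{-\ii tH_\alpha}\) equals
\((1+t^2)^{-(1+\alpha)/2}\).  For \(\alpha>0\), only its order of decay
was known \cite[Theorem~1.3]{Li}.  Theorem~\ref{thm:envelope} yields the
lowest-row dominance conjecture \cite[Conjecture~11.6]{Li}.

\begin{theorem}[Exact dispersive norm]\label{thm:norm}
Let \(\alpha>0\), \(t\in\R\), and \(k=\lfloor\alpha t^2\rfloor\).  Then
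\[
\bigl\|\e^{-\ii tH_\alpha}\bigr\|_{\ell^1\to\ell^\infty}^2
=\frac{(\alpha+1)_k}{k!}\,\frac{t^{2k}}{(1+t^2)^{k+\alpha+1}}.
\]
As \(|t|\to\infty\), the norm is asymptotic to \(A_\alpha/|t|\), where
\(A_\alpha^2=\alpha^\alpha\e^{-\alpha}/\G(\alpha+1)\).
\end{theorem}

\paragraph{Further consequences.}
The supremum of the orthonormal Laguerre functions of order
\(\alpha>0\) over all degrees is \(A_\alpha\), and
\(\J_\alpha<A_\alpha\).  Both questions were left open in \cite{Li}.
The Haagerup--Schlichtkrull inequality, previously known with a
constant less than \(12\), holds with the best constant \(1\).

\paragraph{Outline of the proof.}
Contiguous Jacobi functions satisfy first-order systems of the kind
that occur in the factorization method \cite{InfeldHull}.  For such a
system there is an auxiliary function that agrees with the square of
either component at its critical points.  This device is classical:
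see the comparisons of relative extrema in consecutive degrees by
Szeg\H{o} \cite{Szego1950}, Todd \cite{Todd}, and Sz\'asz
\cite{Szasz1950,Szasz1951}.  Our main new step,
Proposition~\ref{prop:gain}, bounds from below the amount by which one
extremum exceeds the other.  For consecutive degrees these gains
telescope to \(\Theta_n^{1/3}\).  A second system reduces the first
lobe in \eqref{eq:envelope} to degree one, where a rational inequality
finishes the argument.  Theorem~\ref{thm:lobe} uses the Sonin function
of \cite{Li} and a comparison at equal Pr\"ufer phase.  Comparisons of
that type are used for a different problem in \cite{CastilloHang}.

\paragraph{Organization.}
Section~\ref{sec:ladder} develops the comparison principle.
Section~\ref{sec:degree} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:size}.  Sections~\ref{sec:lobe}
and~\ref{sec:envelope} prove Theorems~\ref{thm:lobe}
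and~\ref{thm:envelope}.  Section~\ref{sec:applications} contains
Theorem~\ref{thm:norm} and the further consequences.  In the proofs we
write \(a=\alpha\) and \(b=\beta\).

\section{Preliminaries and the ladder principle}\label{sec:ladder}

Let \(w\) be a \(C^1\) function with \(w'<0\) on an open interval
\(I\).  We call two real functions \((f,h)\) a \emph{ladder pair} if
\begin{equation}\label{eq:ladder}
f'=wf-h,\qquad h'=f-wh,\qquad E:=fh'-f'h>0
\quad\text{on }I.
\end{equation}
The substitution
\((f,h,w)(\sigma)\mapsto(f,-h,-w)(-\sigma)\) preserves these
conditions; we call it reflection.  From \eqref{eq:ladder},
\begin{gather}
f''=(w^2-1+w')f,\qquad h''=(w^2-1-w')h,\label{eq:second}\\
E=f^2-2wfh+h^2=(1-w^2)f^2+f'^2=(1-w^2)h^2+h'^2.\label{eq:E}
\end{gather}
Hence \(|w|<1\) at every critical point of \(f\) or \(h\).  At a
critical point of \(f\), moreover,
\begin{equation}\label{eq:critical}
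f\ne0,\qquad h=wf,\qquad h'=(1-w^2)f,\qquad ff''<0.
\end{equation}

\begin{lemma}[Sz\'asz identity]\label{lem:szasz}
Where \(|w|<1\), the function \(S=E/(1-w^2)\) satisfies
\begin{equation}\label{eq:szasz}
S=f^2+\frac{f'^2}{1-w^2}=h^2+\frac{h'^2}{1-w^2},
\qquad
S'=\frac{2w'f'h'}{(1-w^2)^2}.
\end{equation}
\end{lemma}

\begin{proof}
The first two identities are \eqref{eq:E}.  For the third, use
\(E'=-2w'fh\) and \(f'h'=wE-(1-w^2)fh\).
\end{proof}

\begin{proposition}[Quantitative comparison]\label{prop:gain}
Let \(\sigma_1\) be a critical point of \(f\), and suppose that \(h\)
has a critical point to the right of \(\sigma_1\).  Let \(\sigma_2\) be
the first one.  Then \(|w|<1\) and \(S\) is increasing on
\([\sigma_1,\sigma_2]\), and
\[
|h(\sigma_2)|\ge\Bigl(1+\frac\varepsilon6\Bigr)|f(\sigma_1)|,
\qquad \varepsilon=\min_{[\sigma_1,\sigma_2]}|w'|.
\]
\end{proposition}

\begin{proof}
Normalize \(f(\sigma_1)=1\).  We have \(|w|<1\) at \(\sigma_1\) and
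\(\sigma_2\), hence between them.  By \eqref{eq:critical}, \(h'>0\) on
\([\sigma_1,\sigma_2)\), and \(f'<0\) just after \(\sigma_1\).  At a
first further zero of \(f'\) we would have \(f''\ge0\), hence \(f<0\)
and \(h'<0\).  Thus \(f'<0\) on \((\sigma_1,\sigma_2]\), and \(S\) is
increasing by \eqref{eq:szasz}.

Write \(w=\cos\chi\) with \(0<\chi<\pi\), so that
\(\chi'\sin\chi=|w'|\), and put \(R=\sqrt S\ge1\).  Define a continuous
angle \(\varphi\) by
\[
f=R\cos\varphi,\qquad f'=-R\sin\chi\sin\varphi,\qquad
\varphi(\sigma_1)=0.
\]
With \(\omega=\chi-\varphi\), the system gives \(h=R\cos\omega\) and
\(h'=R\sin\chi\sin\omega\).  The signs of \(f'\) and \(h'\) show that
\(\varphi,\omega>0\) on \((\sigma_1,\sigma_2)\) and
\(\omega(\sigma_2)=0\).  By \eqref{eq:szasz} and differentiation of
\(f=R\cos\varphi\),
\[
\frac{R'}R=\chi'\,\frac{\sin\varphi\sin\omega}{\sin\chi},\qquad
\varphi'=\sin\chi+\chi'\,\frac{\cos\varphi\sin\omega}{\sin\chi}.
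\]
Now set
\[
\tau(\sigma)=\int_{\sigma_1}^\sigma\frac{\sin\chi}{\chi},\qquad
\xi=\varphi-\tau\chi,\qquad Y=R\cos\xi.
\]
Then \(\xi'=\chi'(\cos\varphi\sin\omega/\sin\chi-\tau)\).  Using
\[
\sin\chi\sin\xi=\sin\varphi\sin((1-\tau)\chi)-\sin\omega\sin(\tau\chi),
\]
we obtain
\begin{align*}
Y'&=\frac{R\chi'}{\sin\chi}
\bigl[\sin\omega\sin(\tau\chi)+\tau\sin\chi\sin\xi\bigr]\\
&=\frac{R\chi'}{\sin\chi}
\bigl[(1-\tau)\sin\omega\sin(\tau\chi)
+\tau\sin\varphi\sin((1-\tau)\chi)\bigr].
\end{align*}
We have \(\sin(t\chi)\ge t\sin\chi\) for \(0\le t\le1\), and
\(\sin\varphi+\sin\omega\ge\sin\chi\).  Therefore, as long as
\(\tau\le1\),
\[
Y'\ge R|w'|\tau(1-\tau)\ge\varepsilon\tau(1-\tau)\tau',
\qquad\text{so}\qquad
Y\ge1+\varepsilon\int_0^\tau t(1-t)\,dt.
\]
If \(\tau\) reaches \(1\) in \([\sigma_1,\sigma_2]\), then at that point
\(R\ge Y\ge1+\varepsilon/6\).  The claim follows, because \(R\)
increases and \(h(\sigma_2)=R(\sigma_2)\).

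Otherwise evaluate everything at \(\sigma_2\), where
\(\xi=(1-\tau)\chi\) and \(\cos\xi=Y/R>0\).  There \(h>0\) and
\(h''\le0\), so \eqref{eq:second} gives
\(\chi^2\ge1-w^2\ge|w'|\ge\varepsilon\).  Consequently
\[
h(\sigma_2)=\frac{Y}{\cos\xi}\ge Y+\frac{\xi^2}2
\ge Y+\varepsilon\int_\tau^1t(1-t)\,dt\ge1+\frac\varepsilon6.
\qedhere
\]
\end{proof}

\begin{corollary}[Global maxima]\label{cor:global}
Suppose that \(f\) and \(h\) tend to zero at both ends of \(I\), and
that \(|w'|\ge\varepsilon\ge0\) wherever \(|w|<1\).  Then
\(\max|h|\ge(1+\varepsilon/6)\max|f|\).
\end{corollary}

\begin{proof}
Let \(|f|\) be largest at \(\sigma_1\).  After a change of sign and a
reflection, \(f(\sigma_1)>0\) and \(w(\sigma_1)\ge0\).  Then
\(h(\sigma_1)\ge0\) and \(h'(\sigma_1)>0\).  Since \(h\) tends to zero,
it has a critical point to the right of \(\sigma_1\), and
Proposition~\ref{prop:gain} applies.
\end{proof}

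\begin{lemma}[Running maxima]\label{lem:running}
If \(f'(\sigma_1)=0\) and \(\sigma>\sigma_1\), then
\[
|f(\sigma)|\le
\max\Bigl\{|f(\sigma_1)|,\ \max_{[\sigma_1,\sigma]}|h|\Bigr\}.
\]
\end{lemma}

\begin{proof}
Suppose not.  After decreasing \(\sigma\) and changing signs, we may
assume that \(f(\sigma)=\max_{[\sigma_1,\sigma]}|f|\).  At \(\sigma\) we
then have \(f'\ge0\) and \(|h|<f\), so \(wf\ge h>-f\).  Since also
\(w(\sigma_1)<1\), it follows that \(|w|<1\) on \([\sigma_1,\sigma]\)
and that \(h'(\sigma)=f-wh>0\).

Let \(S\) attain its maximum over \([\sigma_1,\sigma]\) at
\(\sigma_*\).  At a critical point of \(f\), \eqref{eq:critical} gives
\((f'h')'=f''h'<0\), so \(S\) has a strict local minimum there.  Hence
\(f'(\sigma_*)\ne0\), and in particular \(\sigma_*\ne\sigma_1\).  Also
\(\sigma_*\ne\sigma\), since \(f'(\sigma)>0\) would give
\(S'(\sigma)<0\).  Thus \(S'(\sigma_*)=0\), which forces
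\(h'(\sigma_*)=0\).  But then
\(f(\sigma)^2\le S(\sigma)\le S(\sigma_*)=h(\sigma_*)^2\), a
contradiction.
\end{proof}

\section{Monotonicity in the degree}\label{sec:degree}

For \(n\ge1\), \(a>0\), and \(b\ge0\), put \(D=(1-x^2)\,d/dx\) and
\begin{equation}\label{eq:notation}
\mu=\frac{a+b}2,\quad \nu=\frac{b-a}2,\quad j=n+\mu,\quad
p=\sqrt{j^2-\mu^2},\quad q=\sqrt{j^2-\nu^2}.
\end{equation}
Thus \(p^2=n(n+a+b)\), \(q^2=(n+a)(n+b)\), and
\(q^2-p^2=\mu^2-\nu^2=ab\).

\begin{lemma}[The degree ladder]\label{lem:degree}
In the variable \(\sigma=-(pq/j)\operatorname{artanh}x\), the functions
\(f=g_n^{(a,b)}\) and \(h=g_{n-1}^{(a,b)}\) form a ladder pair with
\[
w=\frac{j^2x-\mu\nu}{pq},\qquad
\frac{dw}{d\sigma}=-\frac{j^3(1-x^2)}{p^2q^2}.
\]
\end{lemma}

\begin{proof}
Write \(P_n=P_n^{(a,b)}\).  The differentiation formulas
\cite[(4.5.7)]{Szego} read
\begin{align*}
DP_n&=-n\Bigl(x+\frac\nu j\Bigr)P_n+\frac{q^2}jP_{n-1},\\
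DP_{n-1}&=(n+2\mu)\Bigl(x-\frac\nu j\Bigr)P_{n-1}-\frac{p^2}jP_n.
\end{align*}
Applying \(D\) to the logarithm of the weight in \(g_n^{(a,b)}\) gives
\(\nu-\mu x\), and the normalizing constants of \(f\) and \(h\) have
quotient \(p/q\).  Hence
\[
Df=-\frac{pq}j(wf-h),\qquad Dh=-\frac{pq}j(f-wh).
\]
Finally, \(E\) is a positive multiple of \(P_n'P_{n-1}-P_{n-1}'P_n\),
which is positive by the Christoffel--Darboux formula.
\end{proof}

We use two results of Landau \cite{Landau}: on \(\gamma>0\), the
function \(\J_\gamma\) is decreasing and \(\gamma^{1/3}\J_\gamma\) is
increasing.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since \(g_n^{(a,b)}(-x)=(-1)^ng_n^{(b,a)}(x)\), we may assume that
\(0<a\le b\), so \(0\le\nu<\mu\).  Let \(n\ge1\).  In
Lemma~\ref{lem:degree}, \(|w|<1\) implies \(|x|<(\mu\nu+pq)/j^2\).  We
have
\[
(\mu\nu+pq)^2+(\mu q-\nu p)^2=j^4,\qquad
(\mu q-\nu p)(\mu q+\nu p)=j^2ab.
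\]
So Corollary~\ref{cor:global} gives
\begin{equation}\label{eq:step}
M_{n-1}\ge\Bigl(1+\frac{\varepsilon_n}6\Bigr)M_n,\qquad
\varepsilon_n=\frac{(\mu q-\nu p)^2}{jp^2q^2}
=\frac{jab}{p^2q^2}\,\frac{\mu q-\nu p}{\mu q+\nu p}>0.
\end{equation}

For real \(t>0\), define
\[
r(t)=\Bigl(1-\frac{ab}{(t+a)(t+b)}\Bigr)^{1/2},\qquad
Z(t)=\frac{r(t)}{(\mu+\nu r(t))^2}.
\]
Then \(r(n)=p/q=T_{n-1}^2\) and \((\log r)'(n)=jab/(pq)^2\).  It
follows that
\[
Z(n)=(b\,\Theta_{n-1})^{-2},\qquad Z'(n)=\varepsilon_nZ(n).
\]
The function \(r\) is concave, because \(1/((t+a)(t+b))\) is convex.
The map \(r\mapsto r/(\mu+\nu r)^2\) is increasing and concave on
\([0,1]\), its derivative being \((\mu-\nu r)/(\mu+\nu r)^3\).  Hence
\(Z\) is concave, and
\[
\Bigl(\frac{\Theta_{n-1}}{\Theta_n}\Bigr)^2=\frac{Z(n+1)}{Z(n)}
\le1+\varepsilon_n<\Bigl(1+\frac{\varepsilon_n}6\Bigr)^6
\le\Bigl(\frac{M_{n-1}}{M_n}\Bigr)^6.
\]
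This is the asserted monotonicity.

The Mehler--Heine formula \cite[Theorem~8.1.1]{Szego} shows that
\(g_n^{(a,b)}(\cos(z/n))\to J_a(z)\) uniformly for bounded \(z\ge0\).
By \cite[Theorem~7.32.2]{Szego},
\[
|g_n^{(a,b)}(\cos\theta)|\le C_{a,b}(n\theta)^{-1/2},
\qquad 1/n\le\theta\le\pi/2.
\]
The same holds at the other endpoint with \(b\) in place of \(a\).
Therefore \(M_n\to\max\{\J_a,\J_b\}=\J_a\), while \(\Theta_n\to1\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Again let \(a\le b\), and put \(\kappa=ab/(a+b)\).  We shall use
\begin{equation}\label{eq:Theta}
\frac{a+b}{2bT_n}\le\Theta_n\le\frac1{T_n},\qquad
T_0^4=\frac{a+b+1}{(a+1)(b+1)}\le\frac{a+b}{(a+1)b}<\frac1\kappa.
\end{equation}
The remainder in Stirling's formula for \(\log\G\) is positive and
decreasing, so \(M_0^4<(2\pi\kappa)^{-1}\).  By \eqref{eq:Theta},
\(a/(2\Theta_0)\le\kappa T_0<\kappa^{3/4}\).  Hence
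\begin{equation}\label{eq:stirling}
M_0\Theta_0^{-1/3}<(2\pi)^{-1/4}(2/a)^{1/3}.
\end{equation}
The quotient of the two sides tends to one as \(a=b\to\infty\).  With
\eqref{eq:main}, this proves (i).

Since \(\J_{1/2}\ge J_{1/2}(3\pi/8)>0.679\), Landau's results give
\begin{equation}\label{eq:J-lower}
\J_a>0.679\min\{1,(2a)^{-1/3}\}.
\end{equation}
The quotient in (ii) is \(M_0\Theta_0^{-1/3}/\J_a\).  For \(a\le1/2\)
it is less than \(1/0.679\).  For \(a\ge1/2\), \eqref{eq:stirling}
bounds it by \((2\pi)^{-1/4}4^{1/3}/0.679\).  Both numbers are less
than \(1.48\).

Finally, \eqref{eq:main}, \eqref{eq:Theta}, and \(M_0\le T_0\) give
\[
\frac{\J_a^3}2<T_nM_n^3\le\frac{2b}{a+b}T_0^4\le\frac2{a+1}.
\]
By \eqref{eq:J-lower}, the left-hand side exceeds
\(0.679^3/(4(a+1))\).  This proves (iii).
\end{proof}

\section{The dominant lobe}\label{sec:lobe}

Throughout this section \(n\ge1\), \(0<a<b\), and \(g=g_n^{(a,b)}\).
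In the notation \eqref{eq:notation}, with \(L=j(j+1)\), the Jacobi
equation becomes \(D^2g+Qg=0\), where
\[
Q=L(1-x^2)-\mu^2-\nu^2+2\mu\nu x=Q_*-L(x-x_*)^2,\qquad
x_*=\frac{\mu\nu}L\in(0,1).
\]
Note that \(Q(1)=-a^2\) and \(Q(-1)=-b^2\).  The function
\(\mathcal E=(Dg)^2+Qg^2\) vanishes at \(\pm1\) and has derivative
\(Q'g^2\), so it is positive on \((-1,1)\).  All critical points of
\(g\) therefore lie in \(\{Q>0\}\).  There the Sonin function
\(\Sigma=\mathcal E/Q\) has derivative \(-Q'(Dg)^2/Q^2\).  It decreases
strictly to the left of \(x_*\) and increases strictly to the right,
and it equals \(g^2\) at critical points.

Let \(\rho_\pm\) be the value of \(|g|\) at the critical point nearest
to \(\pm1\).  As in \cite[Theorem~1.2]{Li}, it suffices to show that
\(\rho_+>\rho_-\).  At the critical point nearest to \(1\), both
\(g_n^{(a,b)}\) and \(g_{n-1}^{(a,b)}\) are positive.  By
\eqref{eq:critical} and Lemma~\ref{lem:degree}, that point satisfies
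\(x>\mu\nu/j^2>x_*\).  If no critical point lies to the left of
\(x_*\), the monotonicity of \(\Sigma\) gives \(\rho_+>\rho_-\).  We
assume from now on that there is one.

On each side \(\pm(x-x_*)>0\), take \(Q\) as the independent variable.
It ranges over \((-a^2,Q_*)\) and \((-b^2,Q_*)\), respectively.  In the
rest of this section, primes denote \(d/dQ\).  Put
\[
t=\Bigl(\frac{Q_*-Q}L\Bigr)^{1/2},\qquad \xi_\pm=t\pm x_*,\qquad
e_\pm=|DQ|=2Lt(1-\xi_\pm^2),\qquad v_\pm=\frac{e_\pm g'}g.
\]
At the left ends of the two ranges, \(v_+\to a\) and \(v_-\to b\).
Write \(v_\pm=-\tan\vartheta_\pm\), with \(\vartheta_\pm\) continuous
and initially in \((-\pi/2,0)\).  The equation and \(\mathcal E>0\)
give
\begin{equation}\label{eq:prufer}
e_\pm\vartheta_\pm'=F(Q,\vartheta_\pm)>0,\qquad
F(Q,\vartheta)=Q\cos^2\vartheta+\sin^2\vartheta.
\end{equation}
For \(Q>0\), let \(\varphi_\pm\) be the angle with
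\(\tan\varphi_\pm=-v_\pm/\sqrt Q\) and
\(|\varphi_\pm-\vartheta_\pm|<\pi/2\), extended by continuity across
the zeros of \(g\).  It is negative before the first critical point
and vanishes at that point.  Moreover,
\begin{equation}\label{eq:phase}
Q\varphi_\pm'=\frac{Q^{3/2}}{e_\pm}-\frac{\sin2\varphi_\pm}4,\qquad
Q(\log\Sigma)'=-\sin^2\varphi_\pm.
\end{equation}

\begin{lemma}[Monotone phase]\label{lem:phase}
From the first critical point on, \(\varphi_\pm'>0\).
\end{lemma}

\begin{proof}
Let \(t_0=(Q_*/L)^{1/2}\).  Since \(Q<0\) at \(x=\pm1\), we have
\(t_0<1\mp x_*\).  For \(0<t<t_0\),
\[
\frac{Q^{3/2}}{e_\pm}=\frac{\sqrt L}2\cdot
\frac{t_0-t}{1\mp x_*-t}\cdot\frac1{1+\xi_\pm}\cdot
\frac{(t_0-t)^{1/2}(t_0+t)^{3/2}}t.
\]
The last three factors have negative \(t\)-derivatives, so
\((Q^{3/2}/e_\pm)'>0\).  By \eqref{eq:phase}, \(Q\varphi_\pm'\) is
positive at the first critical point and has positive derivative
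wherever it vanishes.  Hence it stays positive.
\end{proof}

\begin{lemma}[Single crossing]\label{lem:crossing}
For \(\lambda\ge1\), \(\lambda\ne b^2/a^2\), the set
\[
I_\lambda=\{Q\in(0,Q_*/\lambda):\varphi_-(\lambda Q)<\varphi_+(Q)\}
\]
is empty or an interval with left endpoint \(0\).  Moreover,
\(I_1=(0,Q_*)\).
\end{lemma}

\begin{proof}
Put \(\tilde e(Q)=\lambda^{-3/2}e_-(\lambda Q)\) and
\(\tilde v(Q)=\lambda^{-1/2}v_-(\lambda Q)=-\tan\tilde\vartheta(Q)\),
with \(\tilde\vartheta\) initially in \((-\pi/2,0)\).  Then
\eqref{eq:prufer} holds for \((\tilde e,\tilde\vartheta)\).  On the
interval \(\max\{-a^2,-b^2/\lambda\}<Q<Q_*/\lambda\), the difference
\(\delta=\vartheta_+-\tilde\vartheta\) satisfies
\[
\delta'=c(Q)\delta+
\Bigl(\frac1{e_+}-\frac1{\tilde e}\Bigr)F(Q,\tilde\vartheta)
\]
with \(c\) continuous.  So the derivative of \(\delta\e^{-\int c}\) has
the sign of \(\tilde e-e_+\).  Also
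\(I_\lambda=\{Q>0:\delta>0\}\).

A direct differentiation gives
\[
\frac{e_+'}{e_+}=-\frac1{2(Q_*-Q)}+\frac{2\xi_+(Q)}{e_+},\qquad
\frac{\tilde e'}{\tilde e}=-\frac1{2(Q_*/\lambda-Q)}
+\frac{2\lambda^{-1/2}\xi_-(\lambda Q)}{\tilde e}.
\]
Here \(\lambda^{-1/2}\xi_-(\lambda Q)<\lambda^{-1/2}t(\lambda Q)
\le t(Q)<\xi_+(Q)\).  Hence \(\tilde e-e_+\) has negative derivative at
each of its zeros.  It can change sign only once, from positive to
negative.

If \(\lambda>b^2/a^2\), then \(\tilde e=0<e_+\) at the left end.  Thus
\(\delta\e^{-\int c}\) decreases throughout, and the claim follows.

Let \(\lambda<b^2/a^2\).  For \(Q\le0\), \eqref{eq:prufer} gives
\(\tilde v^2>-Q\), so \(\tilde\vartheta\) remains in \((-\pi/2,0)\).
In particular \(\tilde v(-a^2)>a\), and \(\delta>0\) near the left end.
Since \(\delta\e^{-\int c}\) first increases and then possibly
decreases, the claim follows again.  If \(\lambda=1\), then
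\(|\xi_-|<\xi_+\) gives \(\tilde e>e_+\), so \(\delta>0\) throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lobe}]
For \(s\ge0\), let \(Q_\pm(s)\) be the point where \(\varphi_\pm=s\),
and put \(Q_\pm(s)=Q_*\) if there is none.  By Lemma~\ref{lem:phase},
these functions are continuous and nondecreasing.  Set
\(\Delta=\log(Q_-/Q_+)\).  Since \(I_1=(0,Q_*)\), we have
\(\Delta\ge0\) and \(\Delta(0)>0\).  Also \(\Delta(s)=0\) for large
\(s\).  For \(\lambda>1\), the inequality \(\Delta(s)>\log\lambda\) is
equivalent to \(Q_+(s)\in I_\lambda\).  Lemma~\ref{lem:crossing}
therefore shows that \(\Delta\) is nonincreasing.

By \eqref{eq:phase} and Fubini's theorem,
\[
\log\frac{\rho_\pm^2}{\Sigma(x_*)}
=\int_{Q_\pm(0)}^{Q_*}\sin^2\varphi_\pm\,\frac{dQ}Q
=\int_0^\infty\log\frac{Q_*}{Q_\pm(s)}\,\sin2s\,ds.
\]
Subtracting and integrating by parts, we get
\[
\log\frac{\rho_+^2}{\rho_-^2}=\int_0^\infty\Delta(s)\sin2s\,ds
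=\int_0^\infty\sin^2s\,d(-\Delta)(s).
\]
This is positive, because \(d(-\Delta)\) is a nonzero positive measure
without atoms.
\end{proof}

\section{The pointwise envelope}\label{sec:envelope}

Fix \(a>0\).  Put \(y=(1-x)/2\), \(z=y/(1-y)\), and
\[
c_k=\frac{\G(a+k+1)}{\G(a+1)\G(k+1)},\qquad \eta_k=\frac a{a+k}.
\]
For \(n\in\N_0\) and real \(m\ge n\), Pfaff's transformation gives
\begin{equation}\label{eq:K}
K_{n,m}(y):=g_n^{(a,m-n)}(1-2y)
=\sqrt{c_nc_m}\,y^{a/2}(1-y)^{(n+m)/2}F_{n,m}(z),
\end{equation}
where
\[
F_{n,m}(z)={}_2F_1(-n,-m;a+1;-z)=\prod_{i=1}^n\Bigl(1-\frac z{z_i}\Bigr),
\qquad 0<z_1<\dots<z_n.
\]
The \emph{first lobe} is the set \(0<z<z_1\), or \(0<y<1\) if \(n=0\).

\subsection{The degree-zero envelope}

Define
\[
\Phi(y)=\max_{k\in\N_0}K_{0,k}(y)^2=\max_{k\in\N_0}c_ky^a(1-y)^k,
\qquad B_k=(1-\eta_k)^{1/2}\Phi(\eta_k).
\]

\begin{lemma}\label{lem:Phi}
\begin{enumerate}[label=\textup{(\roman*)}]
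\item On \([\eta_{k+1},\eta_k]\), one has \(\Phi=K_{0,k}^2\).
\item For every \(b\ge0\), the function
\(\Psi=\max\{\Phi,K_{0,b}^2\}\) is nondecreasing on \((0,1)\).
\item If \(0<y\le\eta_3\), then \((1-y)^{1/2}\Phi(y)\ge B_3\).
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient \(K_{0,k+1}^2/K_{0,k}^2=(a+k+1)(1-y)/(k+1)\) is at least
one exactly when \(y\le\eta_{k+1}\).  This proves (i).

The function \(K_{0,k}\) increases on \((0,\eta_k)\) and decreases
afterwards.  So \(\Phi\) is increasing, and for (ii) it suffices to
check that \(K_{0,b}(\eta_b)^2\le\Phi(\eta_b)\) when \(b>0\).  The
function \(k\mapsto c_k(1-\eta_b)^k\) is log-concave for \(k>-1\) and
takes equal values at \(b-1\) and \(b\).  Its value at
\(\lfloor b\rfloor\) is therefore at least its value at \(b\).

On each interval in (i), \((1-y)^{1/2}\Phi\) is log-concave, so it is
smallest at an endpoint.  For \(k\ge1\),
\[
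\frac{B_{k+1}}{B_k}
=\frac{(1+1/k)^{k+1/2}}{(1+1/(a+k))^{a+k+1/2}}>1,
\]
since \((t+\frac12)\log(1+1/t)=\sum_{i\ge0}(2t+1)^{-2i}/(2i+1)\) is
decreasing.  This proves (iii).
\end{proof}

\subsection{The first lobe}

Let \(U_{n,m}\) be the maximum of \((1-y)^{1/2}K_{n,m}(y)^2\) on the
first lobe.

\begin{lemma}[The row ladder]\label{lem:row}
Let \(m\ge n\ge1\), and put
\[
s=\sqrt{n(n+a)(1-y)},\qquad
W=n+\frac a2-\Bigl(a+n+m+\frac12\Bigr)\frac y2.
\]
In a variable \(\sigma\) with \(d\sigma=s\,dz/z\), the functions
\[
f=(1-y)^{1/4}K_{n,m},\qquad h=(1-y)^{1/4}K_{n-1,m}
\]
form a ladder pair with \(w=W/s\).  Moreover, \(U_{n,m}\le U_{n-1,m}\).
\end{lemma}

\begin{proof}
Comparison of coefficients gives
\begin{align*}
zF_{n,m}'&=nF_{n,m}-nF_{n-1,m},\\
z(1+z)F_{n-1,m}'&=(n+a)F_{n,m}-(n+a-mz)F_{n-1,m}.
\end{align*}
Insert these in \eqref{eq:K}, using \(z\,d/dz=y(1-y)\,d/dy\).  The
result is
\[
z\frac{df}{dz}=Wf-sh,\qquad z\frac{dh}{dz}=sf-Wh.
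\]
Next,
\[
2\sqrt{n(n+a)}\,w=\Bigl(n-m-\frac12\Bigr)(1-y)^{-1/2}
+\Bigl(a+n+m+\frac12\Bigr)(1-y)^{1/2},
\]
and both terms have negative derivative.  The first contiguous relation
also gives
\[
\frac hf=\frac1{\sqrt{n(n+a)}}\sum_{i=1}^n\frac{z_i\sqrt{1+z}}{z_i-z}.
\]
Each term has positive derivative, so \(E=f^2(h/f)'>0\) where
\(f\ne0\).  At the simple zeros of \(f\), \(E=f'^2>0\).

The last display shows that \(h>0\) on the first lobe of \(f\).  Let
\(\sigma_1\) be the maximum point of that lobe.  Then \(h'(\sigma_1)>0\),
and \(h\to0\) as \(y\to1\).  So \(h\) has a first critical point
\(\sigma_2>\sigma_1\), and it lies in the first lobe of \(h\).  Now
apply Proposition~\ref{prop:gain}.
\end{proof}

\begin{lemma}[Degree one]\label{lem:one}
The function \(m\mapsto U_{1,m}\) is decreasing on \([1,\infty)\).
\end{lemma}

\begin{proof}
The function
\[
(1-y)^{1/2}K_{1,m}^2
=(a+1)c_m\,y^a(1-y)^{m+3/2}\Bigl(1-\frac{mz}{a+1}\Bigr)^2
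\]
is a constant multiple of \(y^a(1-y)^{m-1/2}(\zeta-y)^2\), where
\(\zeta\) is its zero.  Its maximum on the first lobe is thus unique
and nondegenerate.  At that point put \(\delta=2z/(a+1-mz)>0\).  With
\(\psi=\G'/\G\), we have
\begin{gather}
a-m\delta=\bigl(a+m+\tfrac32\bigr)y,\label{eq:crit-one}\\
\frac d{dm}\log U_{1,m}=\psi(a+m+1)-\psi(m+1)+\log(1-y)-\delta.\notag
\end{gather}
Substituting \(a=2z/\delta+mz-1\) in \eqref{eq:crit-one} gives
\((4-\delta)y=2\delta(1+m\delta)\).  Since \(0<y<1\) and \(m\ge1\), it
follows that \(\delta<1\).  Using \eqref{eq:crit-one} once more,
\begin{align*}
\frac{(a+m+\frac12)(1-y)}{m+\frac12}
&=1+\frac{m\delta+y}{m+\frac12}
=1+\frac{\delta(4m+2+m\delta)}{(m+\frac12)(4-\delta)}\\
&\le\frac{4+3\delta+\delta^2}{4-\delta}<\e^\delta.
\end{align*}
The last step holds because
\[
(4-\delta)\Bigl(1+\delta+\frac{\delta^2}2+\frac{\delta^3}6\Bigr)
=4+3\delta+\delta^2+\frac{\delta^3(1-\delta)}6.
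\]
The standard inequality \(\psi'(t+1)\le1/(t+\frac12)\) gives
\[
\psi(a+m+1)-\psi(m+1)\le\log\frac{a+m+\frac12}{m+\frac12}.
\]
Hence the derivative of \(\log U_{1,m}\) is negative.
\end{proof}

\begin{lemma}[The corner entry]\label{lem:corner}
One has \(U_{1,1}<B_3\).
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:row} with \(n=m=1\).  Then
\[
f^2=y^a(1-y)^{1/2}\bigl(a+1-(a+2)y\bigr)^2,\qquad
h^2=(a+1)y^a(1-y)^{3/2}.
\]
The point \(y=\eta_3\) lies in the first lobe of \(f\), and there
\begin{gather*}
a+1-(a+2)y=\frac{2a+3}{a+3},\qquad
s^2-W^2=\frac{a(23a+72)}{16(a+3)^2},\\
\frac zf\frac{df}{dz}=-\frac{a(2a+9)}{4(a+3)(2a+3)}<0.
\end{gather*}
So \(\eta_3\) lies after the first critical point of \(f\).  It lies
before the only critical point \(\eta_{3/2}\) of \(h\).  By
Proposition~\ref{prop:gain}, \(U_{1,1}\) is at most the value of \(S\)
at \(\eta_3\).  With \(C=\eta_3^a(1-\eta_3)^{1/2}/(a+3)^2\),
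\[
S=f^2+\frac{(z\,df/dz)^2}{s^2-W^2}
=C\Bigl[(2a+3)^2+\frac{a(2a+9)^2}{23a+72}\Bigr],
\]
while \(B_3=\frac92C(a+1)(a+2)\).  Therefore
\[
B_3-S=C\,\frac{3a(a+1)(5a+18)}{2(23a+72)}>0.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
Fix \(b\ge0\), and let \(\Psi\) be as in Lemma~\ref{lem:Phi}.  We show
by induction on \(n\) that \(K_{n,n+b}^2\le\Psi\) on \((0,1)\).  The
case \(n=0\) is trivial.  Let \(n\ge1\) and \(m=n+b\).

Let \(\zeta_1<\dots<\zeta_n\) be the zeros of \(K_{n,m}\) in \((0,1)\),
and let \(y_1<\zeta_1\) be its first critical point.  Since
\(\sum_iz_i^{-1}=nm/(a+1)\), we have \(z_1\le a+1\), that is,
\(\zeta_1\le(a+1)/(a+2)\).  At \(y_1\),
\[
\frac a{y_1}=\frac b{1-y_1}+\sum_{i=1}^n\frac2{\zeta_i-y_1}
\ge\frac2{\zeta_1-y_1},
\qquad\text{so}\qquad
y_1\le\frac{a(a+1)}{(a+2)^2}<\eta_3.
\]
For \(0<y\le y_1\), Lemmas~\ref{lem:row}, \ref{lem:one},
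\ref{lem:corner}, and \ref{lem:Phi}(iii) give
\[
(1-y)^{1/2}K_{n,m}(y)^2\le U_{n,m}\le U_{1,m}\le U_{1,1}
<B_3\le(1-y)^{1/2}\Phi(y).
\]
For \(y>y_1\), apply Lemma~\ref{lem:running} to the degree ladder of
Lemma~\ref{lem:degree}, whose variable increases with \(y\).  By the
induction hypothesis and the monotonicity of \(\Psi\),
\[
K_{n,m}(y)^2\le
\max\Bigl\{K_{n,m}(y_1)^2,\ \max_{[y_1,y]}K_{n-1,m-1}^2\Bigr\}
\le\Psi(y).
\]
This completes the induction.  At \(x=1\) both sides of
\eqref{eq:envelope} vanish, and \(x=-1\) follows by continuity.
\end{proof}

\section{Laguerre, Bessel, and Bernstein consequences}
\label{sec:applications}

\subsection{The discrete Laguerre evolution}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
By \cite[Theorem~3.1]{KKT}, the kernel of \(\e^{-\ii tH_\alpha}\) is
symmetric, and for integers \(m\ge n\ge0\),
\[
\bigl|\e^{-\ii tH_\alpha}(n,m)\bigr|^2=y\,K_{n,m}(y)^2,\qquad
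y=\frac1{1+t^2}.
\]
The norm is the supremum of the moduli of the entries.  By
Theorem~\ref{thm:envelope}, its square is at most \(y\Phi(y)\).  For
\(k=\lfloor\alpha t^2\rfloor\) we have \(\eta_{k+1}<y\le\eta_k\).  So
Lemma~\ref{lem:Phi}(i) gives \(y\Phi(y)=c_ky^{\alpha+1}(1-y)^k\), and
the entry \((0,k)\) attains this value.  As \(|t|\to\infty\), we have
\(c_ky^\alpha\to\alpha^\alpha/\G(\alpha+1)\) and
\((1-y)^k\to\e^{-\alpha}\).
\end{proof}

\subsection{Laguerre and Bessel functions}

Write
\[
\mathcal L_n^{(\alpha)}(u)=
\Bigl[\frac{n!}{\G(n+\alpha+1)}\Bigr]^{1/2}
u^{\alpha/2}\e^{-u/2}L_n^{(\alpha)}(u),
\qquad
\theta_n=\cosh\Bigl(\frac14\log\frac{n+\alpha+1}{n+1}\Bigr).
\]

\begin{corollary}[Sharp Laguerre bound]\label{cor:laguerre}
For \(\alpha>0\), \(n\in\N_0\), and \(u\ge0\),
\[
|\mathcal L_n^{(\alpha)}(u)|\le
A_\alpha\Bigl(\frac{\theta_n}{\theta_0}\Bigr)^{1/3}\le A_\alpha,
\]
with equality at \(n=0\), \(u=\alpha\).  Moreover,
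\(\J_\alpha\le A_\alpha\theta_0^{-1/3}<A_\alpha\).
\end{corollary}

\begin{proof}
As \(\beta\to\infty\), we have
\(g_n^{(\alpha,\beta)}(1-2u/\beta)\to\mathcal L_n^{(\alpha)}(u)\) by
\cite[(5.3.4)]{Szego}.  Also \(M_0\to A_\alpha\) and
\(\Theta_n\to\theta_n\).  Pass to the limit in \eqref{eq:main} and in
\(\J_\gamma<M_0\Theta_0^{-1/3}\).
\end{proof}

\subsection{The Haagerup--Schlichtkrull constant}

The next inequality is proved in \cite[Theorem~1.1]{HS} with an
additional factor \(C<12\).  In degree zero it is
\cite[Lemma~4.3]{HS}, and we reduce the general case to that one.

\begin{theorem}\label{thm:HS}
For \(n\in\N_0\), \(\alpha,\beta\ge0\), and \(-1\le x\le1\),
\[
(1-x^2)^{1/4}|g_n^{(\alpha,\beta)}(x)|\le(2n+\alpha+\beta+1)^{-1/4}.
\]
Equality holds when \(n=\alpha=\beta=x=0\).
\end{theorem}

\begin{proof}
Let \(n\ge1\), \(x=\cos\theta\), and \(s=\sqrt{n(n+a+b+1)}\).  Put
\[
f=(\sin\theta)^{1/2}g_n^{(a,b)},\qquad
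h=(\sin\theta)^{1/2}g_{n-1}^{(a+1,b+1)}.
\]
The classical identities
\begin{gather*}
\frac d{dx}P_n^{(a,b)}=\frac{n+a+b+1}2P_{n-1}^{(a+1,b+1)},\\
\frac d{dx}\bigl[(1-x)^{a+1}(1+x)^{b+1}P_{n-1}^{(a+1,b+1)}\bigr]
=-2n(1-x)^a(1+x)^bP_n^{(a,b)}
\end{gather*}
give the system in \eqref{eq:ladder}, with \(\sigma=s\theta\) and
\[
w=\frac{(2a+1)\cot(\theta/2)-(2b+1)\tan(\theta/2)}{4s},\qquad w'<0.
\]
In the variable \(y=(1-x)/2\), with zeros \(\zeta_i\in(0,1)\), the
quotient \(h/f\) is a positive multiple of
\(\sum_i\sqrt{y(1-y)}/(\zeta_i-y)\).  The derivative of the \(i\)th term
has the sign of \(\zeta_i(1-y)+y(1-\zeta_i)>0\).  Hence \(E>0\), and
Corollary~\ref{cor:global} gives \(\max|f|\le\max|h|\).  The step
\((n,a,b)\mapsto(n-1,a+1,b+1)\) preserves \(2n+a+b\), and \(n\) such
steps lead to degree zero.
\end{proof}

\section{Discussion and open problems}

Theorem~\ref{thm:main} gives the optimal constants on both sides of
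\eqref{eq:main}, but it is not a closed formula for \(M_n\).  The
quotient of the two bounds is independent of \(n\).  As
\(\gamma\to\infty\) it tends to
\((2\pi)^{-1/4}2^{1/3}/b_L\approx1.18\), where
\(b_L=\lim\gamma^{1/3}\J_\gamma\) is Landau's constant.  We have not
decided whether this limit can replace \(3/2\) in
Corollary~\ref{cor:size}(ii).

Theorem~\ref{thm:norm} and \cite[Theorem~1.3]{Li} together give the
\(\ell^1\to\ell^\infty\) norm of \(\e^{-\ii tH_\alpha}\) for every
\(\alpha>-1\) and every time.  The analogous question for
\(\mathrm{SU}(2)\) is whether the largest entry of a Wigner matrix
always occurs in an extreme row.  There \(2n+\alpha+\beta\) is fixed
instead of \(\alpha\).  The ladder used for Theorem~\ref{thm:HS}
preserves this quantity and may be useful for that problem.

\end{document}
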